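\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Deformations of flat line bundles and theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper derives the Green--Lazarsfeld description of the direct images of the Poincar\'e bundle, in the general and twisted forms given by Clemens and Hacon, from one operator identity. It also proves their theorem on pluri-theta divisors with no use of generic vanishing.
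\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the main result of \cite{CH}, namely Theorem 6.2 and its twisted form, Theorem 7.1. These extend the work of Green and Lazarsfeld \cite{GL2}, and concern the modules
\begin{equation}
R^{q}\pi_{*}\left(E\otimes a^{*}P|_{\Delta_{\fA}}\right). \label{stalk}
\end{equation}
Here $X$ is a compact K\"ahler manifold with Albanese map $a$, $P$ is the Poincar\'e bundle, $\Delta_{\fA}$ is the formal cone in $H^{1}(\cO_X)$ defined by a homogeneous ideal $\fA$, and $\pi$ is the projection from $X\times\Delta_{\fA}$ to $\Delta_{\fA}$. The bundle $E$ is $\Omega^{p}_{X}\otimes L_{0}$ with $L_{0}\in\Pic^{0}(X)$, or a logarithmic twist of it attached to a root of a normal crossing divisor. The assertion is that \eqref{stalk} is computed by cup product on $H^{*}(E)$.

Clemens and Hacon extend cocycles one order at a time by the $\partial\db$-lemma, deduce that a spectral sequence degenerates, and then split the resulting filtration. Related recursions appear in \cite{PS} and \cite{CDHP}. The shortest route we know of is the formality argument of \cite{DGMS}, applied to cohomology jump loci by Budur and Wang \cite{BW}. There the $\partial\db$-lemma shows that the two maps from $\ker\partial$, to the Dolbeault complex and to its cohomology, are quasi-isomorphisms. One then shows that they remain so over each Artinian base, and to reach \eqref{stalk} one passes to the limit.

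We replace these steps by a single change of variable. Conjugation by an operator linear in the parameters puts the deformed Dolbeault operator in triangular form. One diagonal block is cup product, and the other is acyclic and \emph{does not depend on the parameters}. So there is nothing to lift and no limit to take, and the same formula converges. The analytic input is the Hodge theorem and the K\"ahler identities, as it is for formality. The operator itself is not new: its inverse is the series of the homological perturbation lemma \cite{Gu}, familiar also from Kuranishi theory, and Popa and Schnell \cite{PS} use a series of this kind for local systems. The saving comes from applying it to the whole complex, where the verification takes one line.

Twisted coefficients are treated in \cite{CH} by a cyclic covering. That covering is in general singular over the crossings of the branch divisor (consider $z^{2}=xy$), so that some substitute for harmonic theory on manifolds is needed there in any case. We use the classical Hodge theorem for orbifolds \cite{Ba}, directly on $X$. The twisted case is then the same computation as the untwisted one. The device is standard; compare the conic metrics in \cite{CDHP}.

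The application singled out in \cite{CH} is the theorem below. It is obtained there from twisted generic vanishing and the theorems of Ein--Lazarsfeld \cite{EL} and Smith--Varley \cite{SV}. The other treatments known to us, such as \cite{H} and \cite{P}, also rest on generic vanishing. In \S\ref{abelian} we show that none is needed. Since $h^{0}(\Theta)=1$, the holomorphic forms which could contribute higher cohomology can be examined directly, and they are zero.

Here \emph{log terminal} means that all exceptional divisors have discrepancy greater than $-1$.

\begin{theorem}[{\cite[Theorem 1.1]{CH}}]\label{theta}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $n\geq1$, and let $D\in|N\Theta|$.

i) If $(A,\Theta)$ is indecomposable, then $(A,\frac1N D)$ is log terminal.

ii) For every $x\in A$ one has $\mult_{x}D\leq Nn$, and equality forces $(A,\Theta)$ to be a product of elliptic curves.
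\end{theorem}

\begin{proof}
Blowing up a point shows that a log terminal boundary has multiplicity less than $n$ when $n\geq2$. So if $\lfloor\frac1ND\rfloor=0$, both assertions follow from Proposition \ref{klt}, the case $n=1$ being obvious.

Otherwise $D\geq NZ$ for a prime divisor $Z$. Then $\Theta-Z$ is nef, hence numerically equivalent to an effective divisor (possibly zero), and so $Z$ is a component of a translate of $\Theta$. The Decomposition Theorem \cite[4.3.1]{BL} says that $(A,\Theta)$ is a product of factors with reduced and irreducible theta divisors. Thus, up to translation of the theta divisors,
\[
(A,\Theta)=(A',\Theta')\times(A'',\Theta''),\qquad Z=A'\times\Theta''.
\]
The effective divisor $D-NZ$ is numerically trivial on the fibers of $A\to A'$. It is therefore $D'\times A''$, with $D'\in|N\Theta'|$ after translating $\Theta'$.

In i) we have $A'=0$ and $D=N\Theta''$, and Proposition \ref{plt} applies. In ii) we have
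\[
\mult_{x}D=\mult_{x'}D'+N\mult_{x''}\Theta''.
\]
By Proposition \ref{plt}, $\mult_{x''}\Theta''\leq\dim A''$, with equality only if $\dim A''=1$. Induction on $n$ finishes the proof.
\end{proof}

The main result is proved in \S\S\ref{deform}--\ref{twisted}. No result of \cite{CH} is used. We do not discuss its other applications, or Simpson's theorem on torsion points.

\section{Deformations of flat line bundles}\label{deform}

Let $X$ be a compact connected K\"ahler manifold. Represent a basis of $H^{1}(\cO_X)$ by antiholomorphic one-forms $v_{1},\dots,v_{g}$, let $\zeta_{1},\dots,\zeta_{g}$ be the dual coordinates, and let $\theta$ denote exterior multiplication by $\sum\zeta_{k}v_{k}$. Since the $v_{k}$ are closed,
\begin{equation}
\theta^{2}=0,\qquad \db\theta=-\theta\db,\qquad \partial\theta=-\theta\partial. \label{anti}
\end{equation}

Fix a homogeneous ideal $\fA$, and write
\[
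R=\C[[\zeta]]/\fA=\prod\nolimits_{m\geq0}R_{m}
\]
for the ring of $\Delta_{\fA}$, with maximal ideal $\fm$. For a vector space or sheaf $V$ put $V_{R}=\prod_{m}V\otimes R_{m}$. Then $\fm^{k}V_{R}$ consists of the series with no terms of degree less than $k$. Linear operators on $V$ act on $V_{R}$ coefficientwise.

On a polydisc $U\subset X$ write $v_{k}=d\varphi_{k}$ and $\varphi_{U}=\sum\zeta_{k}\varphi_{k}$. The bundle $a^{*}P$ on $X\times H^{1}(\cO_X)$ is obtained by exponentiating the universal additive cocycle $\varphi_{U}-\varphi_{U'}$. That is, it is the trivial smooth line bundle with holomorphic frames $e^{-\varphi_{U}}$. (Other conventions multiply $\theta$ by a nonzero constant, which affects nothing.) For a vector bundle $E$, the formal sheaf $E\otimes a^{*}P|_{\Delta_{\fA}}$ is thus $e^{-\varphi_{U}}E_{R}$ over $U$. Its $q$-th cohomology group on $X$ is the module \eqref{stalk}, which we abbreviate to $\cR^{q}(E)$. It is filtered by the images of the cohomology of $\fm^{k}(E\otimes a^{*}P|_{\Delta_{\fA}})$. Since we work with power series, $\Gr$ means the product of the graded pieces.

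By a \emph{Dolbeault resolution} of $E$ we mean a sheaf $(\cA^{*},\db)$ of differential graded modules over the smooth $(0,*)$-forms, with an $\cO_X$-linear map $E\to\cA^{0}$, such that
\[
0\to E(U)\to\cA^{0}(U)\to\cA^{1}(U)\to\cdots
\]
is exact for arbitrarily small neighborhoods $U$ of each point. The usual Dolbeault complex is one. For any such resolution, multiplication by $v_{k}$ induces cup product on $H^{*}(E)$. We recall the standard description of $\cR^{q}(E)$ (compare \cite[\S2]{GL2}).

\begin{lemma}\label{dolb}
$\cR^{q}(E)$ is the $q$-th cohomology of $(\cA^{*}(X)_{R},\db+\theta)$, with the filtration induced by the subcomplexes $\fm^{k}\cA^{*}(X)_{R}$.
\end{lemma}

\begin{proof}
Over $U$ we have $\db+\theta=e^{-\varphi_{U}}\,\db\,e^{\varphi_{U}}$. So $(\fm^{k}\cA^{*}_{R},\db+\theta)$ is a fine resolution of $\fm^{k}(E\otimes a^{*}P|_{\Delta_{\fA}})$ for every $k\geq0$.
\end{proof}

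\section{Harmonic theory}\label{harm}

Let $F$ be a unitary flat line bundle, for instance an element of $\Pic^{0}(X)$. Let $A^{p,q}$ be the space of smooth $F$-valued $(p,q)$-forms and $\partial+\db$ the flat connection. The Hodge theorem provides the projection $\Pi$ onto the harmonic forms $\mathbb{H}^{p,q}$ and the Green's operator $G$ of the $\db$-Laplacian. The operator $h=\db^{*}G$ satisfies
\begin{equation}
\db h+h\db=1-\Pi,\qquad \Pi\db=0,\qquad \Pi h=h\Pi=0. \label{hodge}
\end{equation}

By the K\"ahler identities, the Laplacians of $\partial$ and $\db$ agree, and $\partial$ anticommutes with $\db^{*}$, hence with $h$. So a $\partial$-closed form can be written $u=\Pi u+\partial w$, and then $hu=-\partial hw$. Thus
\begin{equation}
\partial\Pi=\Pi\partial=0,\qquad h(\ker\partial)\subseteq\im\partial. \label{kahler}
\end{equation}

\section{The formal stalk of the direct image}\label{main}

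Our change of variable is
\[
T=1+\theta h:A^{p,q}_{R}\to A^{p,q}_{R}.
\]
Since $\theta$ raises the degree in $\zeta$, it has the inverse $T^{-1}=\sum_{k\geq0}(-\theta h)^{k}$.

\begin{lemma}\label{key}
i) $(\db+\theta)\,T=T\,\db+\theta\,\Pi$.

ii) $\Pi\,T^{-1}\theta\,\Pi=\Pi\,\theta\,\Pi$.
\end{lemma}

\begin{proof}
i) By \eqref{anti} and \eqref{hodge},
\[
(\db+\theta)(1+\theta h)=\db+\theta(1-\db h)=\db+\theta h\db+\theta\Pi .
\]

ii) By \eqref{anti} and \eqref{kahler}, $\theta\Pi$ takes values in $\ker\partial$, and $\theta h$ maps $\ker\partial$ into $\im\partial\subseteq\ker\partial$. So for $k\geq1$ the operator $(\theta h)^{k}\theta\Pi$ takes values in $\im\partial$, which $\Pi$ kills.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{CH}}]\label{linear}
Let $E=\Omega^{p}_{X}\otimes L_{0}$ with $L_{0}\in\Pic^{0}(X)$. For all $p$, $q$ and $\fA$, the operator $\Pi T^{-1}$ induces an isomorphism of filtered $R$-modules
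\[
\cR^{q}(E)\cong\mathcal{H}^{q}\Big(H^{*}(E)\otimes R,\ \sum\zeta_{k}\,v_{k}\cup\Big).
\]
In particular:

i) $\Gr\cR^{q}(E)$ is isomorphic to the right-hand side as a graded module.

ii) $\cR^{q}(E)\cong\Gr\cR^{q}(E)$ as filtered $R$-modules.
\end{theorem}

\begin{proof}
Take $F=L_{0}$. By Lemma \ref{key}i), $T^{-1}$ carries the complex $(A^{p,*}_{R},\db+\theta)$ of Lemma \ref{dolb} isomorphically to $A^{p,*}_{R}$ with the differential
\[
\delta=\db+T^{-1}\theta\,\Pi .
\]
By Lemma \ref{key}ii), $\Pi\delta=\Pi\theta\Pi$. So
\[
\Pi:(A^{p,*}_{R},\delta)\to(\mathbb{H}^{p,*}\otimes R,\Pi\theta)
\]
is a surjection of complexes. Its target is the cup product complex in the statement. On its kernel $\delta=\db$, and so the kernel is acyclic by \eqref{hodge}. All these operators are $R$-linear, and the same argument applies to $\fm^{k}A^{p,*}_{R}$ for each $k$. This gives the filtered isomorphism.

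The differential $\Pi\theta$ is homogeneous of degree one in $\zeta$. Its cohomology is therefore the product of its homogeneous parts, filtered by degree, and equals its own $\Gr$. This gives i) and ii).
\end{proof}

We remark that convergence costs little more. The operator $h$ is bounded from each Sobolev space $W^{s}$ to $W^{s+1}$. On the ball where $\|\theta h\|_{L^{2}}<1$, let $f$ be a smooth form depending holomorphically on $\zeta$. Then $u=T^{-1}f$ is holomorphic with values in $L^{2}$, and hence, by $u=f-\theta hu$, with values in every $W^{s}$. So the proof applies equally with holomorphic functions on this ball in place of $R$.

\section{Twisted coefficients}\label{twisted}

Let $B=\sum b_{j}B_{j}$ be an effective divisor with simple normal crossing support, and suppose that $M^{\otimes N}=\cO_{X}(B)$. Fix $0\leq i<N$ and $L_{0}\in\Pic^{0}(X)$. Let $c_{j}$ be the remainder of $ib_{j}$ modulo $N$, and put
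\begin{gather*}
M^{(i)}=M^{\otimes i}\left(-\lfloor\tfrac{i}{N}B\rfloor\right),\qquad B^{(i)}=\sum\nolimits_{c_{j}\neq0}B_{j},\\
F=(M^{(i)})^{\vee}\otimes L_{0},\qquad E^{p}=\Omega^{p}_{X}(\log B^{(i)})\otimes F .
\end{gather*}
The $N$-th power of $(M^{(i)})^{\vee}$ is $\cO_{X}(-\sum c_{j}B_{j})$. Away from $B^{(i)}$, the $N$-th roots of the section $1$ make $(M^{(i)})^{\vee}$, and hence $F$, unitary flat.

Around any point take a polydisc $U$ on which $B^{(i)}$ is $x_{1}\cdots x_{r}=0$. Let $\tilde U\to U$ be the polydisc given by $x_{j}=y_{j}^{N}$ for $j\leq r$, with its action of $\mu_{N}^{r}$. Multiplying $x_{j}$ by a unit multiplies $y_{j}$ by a unit, so these charts make $X$ an orbifold. Choose a generator of $(M^{(i)})^{\vee}$ on $U$ whose $N$-th power is $\prod x_{j}^{c_{j}}$, and let $e$ be its product with a flat unit frame of $L_{0}$. Then
\[
u=e\Big/\prod y_{j}^{c_{j}}
\]
is a flat unit frame, and we use it to extend the flat bundle $F|_{X-B^{(i)}}$ over all of $\tilde U$. Let $\cA^{p,q}$ be the sheaf on $X$ of smooth forms with values in this flat orbifold bundle. Its sections over $U$ are the invariant products $\alpha u$, with $\alpha$ a smooth $(p,q)$-form on $\tilde U$.

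\begin{lemma}\label{orb}
i) $\cA^{p,*}$ is a Dolbeault resolution of $E^{p}$.

ii) The orbifold $X$ carries a K\"ahler metric.
\end{lemma}

\begin{proof}
i) Exactness in positive degrees follows from the Dolbeault lemma on $\tilde U$ by averaging over $\mu_{N}^{r}$. A holomorphic $\alpha u$ is a series in the monomials
\[
y^{m}\,\frac{dy_{J}}{y_{J}}\;u,\qquad J\subseteq\{1,\dots,r\},\quad m_{j}\geq0,\quad m_{j}\geq1\text{ for }j\in J,
\]
whose coefficients are holomorphic forms in the remaining variables. Such a monomial is invariant exactly when $m_{j}\equiv c_{j}$ modulo $N$ for all $j\leq r$. As $0<c_{j}<N$, this means $m_{j}=c_{j}+Nk_{j}$ with $k_{j}\geq0$, and the condition $m_{j}\geq1$ is automatic. Up to constants the invariant monomials are thus the $x^{k}\frac{dx_{J}}{x_{J}}\,e$, and the invariant series are the sections of $E^{p}$.

ii) Let $\omega$ be a K\"ahler form on the manifold $X$. For each component $B_{j}$ of $B^{(i)}$, let $|\sigma_{j}|$ be the length of its defining section in a smooth metric. Put
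\[
\gamma=\sqrt{-1}\,\partial\db\sum|\sigma_{j}|^{2/N}.
\]
On $\tilde U$ we have $|\sigma_{j}|^{2/N}=\rho_{j}|y_{j}|^{2}$ for $j\leq r$, with $\rho_{j}$ smooth and positive. So $\gamma$ is smooth there. At $z\in\tilde U$ the pullback of $\omega$ is semipositive, with null space spanned by the $\partial/\partial y_{j}$ for which $y_{j}(z)=0$. Each such $j$ contributes $\sqrt{-1}\rho_{j}\,dy_{j}\wedge d\bar y_{j}$ to $\gamma(z)$. The other terms of $\gamma$ are pullbacks of smooth forms near the image of $z$, and vanish on the null space. So $\gamma$ is positive on the null space, and by compactness $\omega+\varepsilon\gamma$ is positive for small $\varepsilon>0$.
\end{proof}

The Hodge theorem holds for a hermitian holomorphic line bundle on a compact hermitian orbifold: the $\db$-Laplacian has finite-dimensional kernel, and is bijective on the smooth forms orthogonal to it (\cite{Ba}; see also \cite[\S5.4]{MM}). The K\"ahler identities are local, so they hold in the charts $\tilde U$. Thus \eqref{anti}, \eqref{hodge} and \eqref{kahler} are valid on $A^{p,q}=\cA^{p,q}(X)$.

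\begin{theorem}[{compare \cite[Theorem 7.1]{CH}}]
All the conclusions of Theorem \ref{linear} hold for
\[
E=\Omega^{p}_{X}(\log B^{(i)})\otimes(M^{(i)})^{\vee}\otimes L_{0},\qquad 0\leq i<N.
\]
\end{theorem}

\begin{proof}
Lemma \ref{dolb} applies by Lemma \ref{orb}i). Apart from that lemma, Lemma \ref{key} and Theorem \ref{linear} used only \eqref{anti}, \eqref{hodge} and \eqref{kahler}.
\end{proof}

\section{Theta divisors on abelian varieties}\label{abelian}

It remains to prove the two propositions used for Theorem \ref{theta}. This section is independent of \S\ref{main}. We show that an ideal is trivial by showing that its zeros lie on almost every translate of $\Theta$. That idea is Koll\'ar's \cite[17.13]{Ko}, the adjoint ideal comes from \cite{EL}, and Mukai's theorem is used as in \cite[\S9]{CH}. The passage from cohomology to holomorphic forms is as in \cite{GL1}; for trivial coefficients compare also \cite{KV}. What appears to be new is the direct proof that these forms vanish.

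Let $(A,\Theta)$ be principally polarized of dimension $n$. Throughout, $L$ denotes an element of $\Pic^{0}(A)$. The bundle $\cO_{A}(\Theta)\otimes L$ has one section up to scalars, and the divisors of these sections are the translates of $\Theta$. We need two standard facts.

\begin{lemma}\label{ab}
i) A nonzero holomorphic $p$-form $\eta$ on $A$, with $p<n$, has nonzero restriction to the smooth locus of each translate of $\Theta$.

ii) Let $\cF\neq0$ be coherent on $A$. Suppose that $H^{q}(\cF\otimes L)=0$ for all $q>0$ and all $L$; or else that this holds for all $L\neq\cO_{A}$ and that $\mathrm{Supp}\,\cF\neq A$. Then $H^{0}(\cF\otimes L)\neq0$ for these $L$.
\end{lemma}

\begin{proof}
i) If $\omega$ is the invariant K\"ahler form in the class of $\Theta$, then
\[
\int_{\Theta}\eta\wedge\bar\eta\wedge\omega^{n-1-p}=\int_{A}\eta\wedge\bar\eta\wedge\omega^{n-p}\neq0 .
\]

ii) For these $L$ we have $h^{0}(\cF\otimes L)=\chi(\cF)$. Suppose that this is zero. By base change, the Fourier--Mukai transform $\hat\cF$ is zero in the first case and supported at the origin in the second. By Mukai's inversion theorem \cite[Theorem 2.2]{M}, $\hat\cF\neq0$, and the derived fibers of $\cF$ are, up to shift, the hypercohomology of the twists of $\hat\cF$ by flat line bundles. A nonzero complex supported at one point has nonzero hypercohomology, so in the second case $\mathrm{Supp}\,\cF=A$. Either way we have a contradiction.
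\end{proof}

Recall also that, on a compact K\"ahler manifold or orbifold of dimension $m$ with unitary flat coefficients, multiplication by the $q$-th power of the K\"ahler form is an isomorphism $A^{m-q,0}\to A^{m,q}$ commuting with the Laplacian. So
\begin{equation}
\mathbb{H}^{m,q}\cong\mathbb{H}^{m-q,0}, \label{lef}
\end{equation}
and the forms on the right are holomorphic and closed.

\begin{proposition}[Hacon \cite{H}]\label{klt}
If $D\in|N\Theta|$ and $\lfloor\frac1ND\rfloor=0$, then the multiplier ideal $\cI$ of $\frac1ND$ is trivial. That is, $(A,\frac1ND)$ is Kawamata log terminal.
\end{proposition}

\begin{proof}
Let $a:X\to A$ be a log resolution and $B=a^{*}D$. By definition $\cI=a_{*}\omega_{X}(-\lfloor\frac1NB\rfloor)$, and the corresponding higher direct images are zero by local vanishing \cite[9.4.1]{L}. In \S\ref{twisted} take $M=a^{*}\cO_{A}(\Theta)$, $L_{0}=a^{*}L$ and $i=N-1$. Then
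\[
F=M(-\lceil\tfrac1NB\rceil)\otimes L_{0},\qquad
E^{n}=\omega_{X}\otimes M(-\lfloor\tfrac1NB\rfloor)\otimes L_{0},\qquad
E^{p}\subseteq\Omega^{p}_{X}\otimes M\otimes L_{0}.
\]
So by Lemma \ref{orb} and \eqref{lef},
\[
H^{q}(\cI(\Theta)\otimes L)=H^{q}(E^{n})\cong\mathbb{H}^{n-q,0}.
\]

We claim that this is zero for $q>0$ and \emph{every} $L$. An element of $\mathbb{H}^{n-q,0}$ is a closed section of $E^{n-q}$. It descends by Hartogs' theorem to a section of $\Omega^{n-q}_{A}(\Theta)\otimes L$. It is therefore $s\eta$, where $s$ spans $H^{0}(\cO_{A}(\Theta)\otimes L)$ and $\eta$ is a constant form on $A$.

Let $f$ be the section defining $D$. Away from $D$, the flat frames of $F$ are the products of the branches of $f^{1/N}$ with flat frames of $L$. So, in a local frame of $\cO_{A}(\Theta)$ and a flat frame of $L$, closedness reads $d(sf^{-1/N})\wedge\eta=0$, that is,
\[
\left(\frac{ds}{s}-\frac1N\frac{df}{f}\right)\wedge\eta=0 .
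\]
Let $Z$ be any component of the divisor of $s$, with equation $t=0$ near a general point. Multiplying by $t$, we find along $Z$ that
\[
\left(\ord_{Z}s-\tfrac1N\ord_{Z}f\right)dt\wedge\eta=0 .
\]
The coefficient is positive, because $\lfloor\frac1ND\rfloor=0$. So $\eta$ restricts to zero on each $Z$, and $\eta=0$ by Lemma \ref{ab}i). This proves the claim.

By Lemma \ref{ab}ii), $H^{0}(\cI(\Theta)\otimes L)\neq0$ for all $L$. So the zeros of $\cI$ lie on every translate of $\Theta$, and there are none.
\end{proof}

\begin{proposition}[Ein--Lazarsfeld \cite{EL}]\label{plt}
If $\Theta$ is irreducible, then $(A,\Theta)$ is log terminal.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. Let $a:X\to A$ be a log resolution, $Y$ the strict transform of $\Theta$, and
\[
\cI=a_{*}\cO_{X}(K_{X/A}+Y-a^{*}\Theta)\subseteq\cO_{A}.
\]
It suffices to show that $\cI=\cO_{A}$, since then the exceptional divisors on $X$ have nonnegative discrepancy. The higher direct images of $\omega_{X}$ and $\omega_{Y}$ vanish by the Grauert--Riemenschneider theorem \cite[4.3.9]{L}. Adjunction therefore gives
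\[
0\to\cO_{A}\to\cI(\Theta)\to a_{*}\omega_{Y}\to0 .
\]
Let $L\neq\cO_{A}$. Since $H^{*}(L)=0$,
\begin{equation}
h^{0}(\omega_{Y}\otimes a^{*}L)=h^{0}(\cI(\Theta)\otimes L)\leq1. \label{one}
\end{equation}

We claim that $H^{0}(\Omega^{p}_{Y}\otimes a^{*}L)=0$ for $p<n-1$. Let $\eta$ be a nonzero element. The one-forms of $A$ span the cotangent space of $Y$ at a general point, so after multiplying by some of them we may assume $p=n-2$. By \eqref{one}, the kernel of
\[
\wedge\,\eta:H^{0}(\Omega^{1}_{A})\to H^{0}(\omega_{Y}\otimes a^{*}L)
\]
contains independent forms $w_{1},\dots,w_{n-1}$. At a point where $\eta\neq0$, these cannot span the cotangent space of $Y$. So $w_{1}\wedge\dots\wedge w_{n-1}$ restricts to zero on $\Theta$, contradicting Lemma \ref{ab}i).

By the claim and \eqref{lef}, $H^{q}(a_{*}\omega_{Y}\otimes L)=0$ for $q>0$ and all $L\neq\cO_{A}$. Lemma \ref{ab}ii) now shows that the number \eqref{one} is nonzero. So the zeros of $\cI$ lie on every translate of $\Theta$ other than $\Theta$ itself, and again there are none.
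\end{proof}

\end{document}
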